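\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Fs}{\mathbf{\Sigma}^0_2}

\begin{document}

\title{Grothendieck ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An ideal $\mathcal{I}$ on $\omega$ is Grothendieck if the Banach space $c_{0,\mathcal{I}}$ of bounded sequences converging to zero along $\mathcal{I}$ is a Grothendieck space. M. Gonz\'alez and T. Kania asked for a characterization of these ideals. We prove that $\mathcal{I}$ is Grothendieck if and only if, whenever it is written as an increasing union of countably many subfamilies, one of them covers every member of $\mathcal{I}$ by majority vote. A P-ideal is Grothendieck exactly when it is not Kat\v{e}tov below the density zero ideal. In particular, there are $\mathbf{\Sigma}^0_2$ Grothendieck P-ideals.

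We then show that no criterion quantifying only over reals can be proved in ZFC, even for $\mathbf{\Sigma}^0_2$ ideals: for each $n\in\omega$ we construct a $\mathbf{\Sigma}^0_2$ ideal which is Grothendieck if and only if $\mathfrak{c}>\aleph_n$. The same ideals are applied to the Nikodym property and to convergent sequences in Stone spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a countably infinite set. By an ideal on $X$ we mean a family $\I\subsetneq\cP(X)$ which contains all finite sets and is stable under taking subsets and finite unions. The complements of its members form the dual filter $\I^\star$. Words such as Borel, analytic or $\Fs$ refer to the Cantor set topology on $\cP(X)$.

A. Grothendieck proved in \cite{Grothendieck} that every weak$^*$ convergent sequence in $\ell_\infty^*$ converges weakly. Banach spaces with this property are now called Grothendieck spaces. The basic example of a space without it is $c_0$. Ideals give a natural family of spaces lying between these two.

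\begin{definition}
For an ideal $\I$ on $X$ let
$$c_{0,\I}=\left\{f\in\ell_\infty(X):\ (\forall\varepsilon>0)\ \{x\in X:\ |f(x)|\geq\varepsilon\}\in\I\right\},$$
with the supremum norm. The ideal $\I$ is Grothendieck if $c_{0,\I}$ is a Grothendieck space.
\end{definition}

M. Gonz\'alez and T. Kania posed in \cite[Section 4.1]{GK} the problem of characterizing Grothendieck ideals (they state it for the dual filters). Adding constants to $c_{0,\I}$ we get the space of continuous functions on the Stone space of $\I\cup\I^\star$. Hence, their problem is a part of the older question of which Boolean algebras have the Grothendieck property.

Earlier results come from two sources. The first one is the study of projections. If $c_{0,\I}$ is complemented in $\ell_\infty$, as happens for maximal ideals, then $\I$ is Grothendieck. By a theorem of P. Leonetti \cite{Leonetti}, this never applies to an analytic ideal. Complemented copies of $c_0$ in $c_{0,\I}$ and in its vector-valued versions were recently examined by M. A. Rinc\'on-Villamizar, V. S. Ronchim and C. Uzc\'ategui in \cite{RRU}.

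The second source, closer to our work, is the study of sequences of measures. W. Marciszewski and D. Sobota \cite{MS} proved that an ideal which is Kat\v{e}tov below the density zero ideal $\I_d$ cannot be Grothendieck, and that these are precisely the ideals for which the failure is witnessed by finitely supported probability measures on $X$. D. Sobota and T. \.Zuchowski \cite{SZ} showed that every Grothendieck ideal has the Nikodym property and found many Borel counterexamples to the converse. They also described the Nikodym property in terms of non-negative measures and showed that for P-ideals finitely supported measures suffice to test it. We have not found any example of an analytic Grothendieck ideal in the literature.

We answer the problem of Gonz\'alez and Kania in three steps. Theorem \ref{char} gives a combinatorial characterization valid for all ideals. It refers to arbitrary increasing sequences of subfamilies of $\I$, so it quantifies over sets of reals. Theorems \ref{charP} and \ref{charExh} simplify it for P-ideals and provide $\Fs$ examples. Finally, Theorem \ref{main}, which is our principal result, shows that in general such a simplification is impossible: for each $n\in\omega$ there is a $\Fs$ ideal $\K_n$ which is Grothendieck if and only if $\cc>\aleph_n$. In particular, the Grothendieck property of one explicitly defined space $c_{0,\K_1}$ is equivalent to the negation of the continuum hypothesis (CH).

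Here is the plan of the paper. Notation and the quoted theorems are gathered in Section 2. In Section 3 we translate the Grothendieck property to the language of measures and of majority covers. Section 4 isolates a weakening of the notion of P-ideal under which only finitely supported measures matter. The ideals $\K_n$ are built in Section 5. The main theorems are derived in Section 6. Section 7 lists two open problems and Section 8 deals with the Nikodym property and with convergent sequences.

\section{Preliminaries}

All Banach spaces are real and $\cc=2^{\aleph_0}$.

\subsection{Basic notions}

An ideal $\I$ is a P-ideal if every sequence $(A_n)\subseteq\I$ admits a set $B\in\I$ such that all differences $A_n\setminus B$ are finite. For ideals $\I$ on $X$ and $\J$ on $Y$ we write $\I\leq_K\J$ (the Kat\v{e}tov preorder) if some $f:Y\to X$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$. The ideal $\I_d$ consists of the subsets of $\omega$ of asymptotic density zero.

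A lower semicontinuous submeasure on $X$ is a monotone and subadditive function $\varphi:\cP(X)\to[0,\infty]$, finite on finite sets, such that $\varphi(\emptyset)=0$ and $\varphi(A)=\sup\{\varphi(F):\ F\subseteq A\text{ finite}\}$ for all $A$. Such a function is countably subadditive. Put
$$\Exh(\varphi)=\left\{A\subseteq X:\ \inf\{\varphi(A\setminus F):\ F\text{ finite}\}=0\right\}.$$
Every analytic P-ideal has this form, by a theorem of S. Solecki \cite{Solecki}.

\subsection{Measures}

A measure on $X$ is a finitely additive function $\mu:\cP(X)\to[0,\infty)$. It is diffuse if it is zero on finite sets. If $\mu$ is any measure, then $E\mapsto\mu(E)-\sum_{x\in E}\mu(\{x\})$ is a diffuse measure, called the diffuse part of $\mu$. We say that $\mu$ is a probability on $A$ if $\mu(A)=\mu(X)=1$.

\begin{definition}
An $\I$-probability is a probability on some set belonging to $\I$. A sequence $(\mu_n)$ of $\I$-probabilities is $\I$-vanishing if $\lim_n\mu_n(A)=0$ for every $A\in\I$.
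\end{definition}

\begin{theorem}[{\cite[Theorems B and C]{MS}}]
\label{MS}
An ideal $\I$ satisfies $\I\leq_K\I_d$ if and only if there is an $\I$-vanishing sequence of finitely supported probabilities.
\end{theorem}

For a functional $\phi\in c_{0,\I}^*$ and $A\in\I$ let
$$|\phi|(A)=\sup\{\phi(f):\ \|f\|\leq 1\text{ and }f=0\text{ outside }A\}.$$
This is a finitely additive function of $A$. We use the same notation for functionals on $\ell_\infty(Y)$ and subsets of $Y$.

\begin{theorem}[{\cite{Grothendieck}, see also \cite[Chapter VII]{Diestel}}]
\label{Groth}
Let $Y$ be a set and let $(\phi_n)$ be a weak$^*$ null sequence in $\ell_\infty(Y)^*$. Then:
\begin{itemize}
\item[(a)] $(\phi_n)$ is weakly null;
\item[(b)] $\lim_k\sup_n|\phi_n|(B_k)=0$ for every sequence $(B_k)$ of pairwise disjoint subsets of $Y$.
\end{itemize}
\end{theorem}

\subsection{Kuratowski's theorem}

Let $i\leq n$. An $i$-line in $Z^{n+1}$ is a set obtained by fixing all coordinates except the $i$-th one, which ranges over $Z$. For $n=0$ the only line is $Z$ itself.

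\begin{theorem}[{\cite{Kuratowski}}]
\label{Kur}
Let $n\in\omega$. A set $Z$ has cardinality at most $\aleph_n$ if and only if $Z^{n+1}=L_0\cup\ldots\cup L_n$, where each $L_i$ has countable intersection with every $i$-line.
\end{theorem}

\section{Vanishing sequences and majority covers}

\subsection{Vanishing sequences}

Our first observation is a variant of known criteria for Banach lattices (see \cite[Section 5.3]{MN}). Its counterpart for the Nikodym property is \cite[Theorem C]{SZ}. We include a direct proof.

\begin{proposition}
\label{vanishing}
An ideal $\I$ is Grothendieck if and only if there is no $\I$-vanishing sequence.
\end{proposition}

\begin{proof}
Note that the bounded functions supported on members of $\I$ are dense in $c_{0,\I}$.

If $(\mu_n)$ is $\I$-vanishing, then the functionals $f\mapsto\int f\,d\mu_n$ form a weak$^*$ null sequence. Every convex combination of the $\mu_n$ is an $\I$-probability, so it defines a functional of norm one. Thus, the sequence is not weakly null and $\I$ is not Grothendieck.

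Assume now that there is no $\I$-vanishing sequence and let $(\phi_n)$ be weak$^*$ null in $c_{0,\I}^*$. For $A\in\I$ put $\phi_n^A(f)=\phi_n(\chi_Af)$. The restrictions of the $\phi_n$ to $\ell_\infty(A)$ are weak$^*$ null, so $(\phi_n^A)$ is weakly null by Theorem \ref{Groth}(a). Moreover,
$$\|\phi_n-\phi_n^A\|=\sup\{|\phi_n|(B):\ B\in\I,\ B\cap A=\emptyset\}.$$
It suffices to find for each $\varepsilon>0$ a set $A\in\I$ with $\sup_n\|\phi_n-\phi^A_n\|\leq\varepsilon$.

Suppose that this is impossible for some $\varepsilon$. Then we can recursively choose pairwise disjoint sets $B_k\in\I$ and indices $n_k$ with $|\phi_{n_k}|(B_k)>\varepsilon$. Define $\I$-probabilities by
$$\mu_k(E)=\frac{|\phi_{n_k}|(E\cap B_k)}{|\phi_{n_k}|(B_k)}.$$
For $A\in\I$ we have $\mu_k(A)\leq\varepsilon^{-1}\sup_n|\phi_n|(A\cap B_k)$, which tends to zero by Theorem \ref{Groth}(b) applied to $\ell_\infty(A)$. So $(\mu_k)$ is $\I$-vanishing, a contradiction.
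\end{proof}

An exhaustion argument allows us to replace the limit zero with a fixed threshold.

\begin{lemma}
\label{half}
Suppose that $(\mu_n)$ is a sequence of $\I$-probabilities such that $\limsup_n\mu_n(B)\leq\frac12$ for all $B\in\I$. Then there is an $\I$-vanishing sequence.
\end{lemma}

\begin{proof}
We define infinite sets $\omega=M_0\supseteq M_1\supseteq\ldots$ and sets $B_0\subseteq B_1\subseteq\ldots$ from $\I$. Given $M_k$, let
$$s_k=\sup_{B\in\I}\limsup_{n\in M_k}\mu_n(B)\leq\tfrac12.$$
Choose $B_k\in\I$ containing the previously chosen sets and an infinite $M_{k+1}\subseteq M_k$ such that $\lim_{n\in M_{k+1}}\mu_n(B_k)$ exists and exceeds $s_k-2^{-k}$.

Pick $n_0<n_1<\ldots$ with $n_k\in M_{k+1}$ and $\mu_{n_k}(B_k)\leq\frac23$. Define $\I$-probabilities by
$$\nu_k(E)=\frac{\mu_{n_k}(E\setminus B_k)}{1-\mu_{n_k}(B_k)}.$$
Fix $A\in\I$ and $l\in\omega$. For $k\geq l$ we have $n_k\in M_{l+1}$ and
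$$\nu_k(A)\leq3\mu_{n_k}(A\setminus B_l)=3\left(\mu_{n_k}(A\cup B_l)-\mu_{n_k}(B_l)\right).$$
Therefore, $\limsup_k\nu_k(A)\leq 3(s_l-(s_l-2^{-l}))=3\cdot2^{-l}$. As $l$ was arbitrary, $(\nu_k)$ is $\I$-vanishing.
\end{proof}

\subsection{Majority covers}

\begin{definition}
A family $\cH\subseteq\cP(X)$ covers $A\subseteq X$ by majority if there is a finite sequence $(B_i)_{i<m}$ of members of $\cH$ (repetitions are allowed) such that $|\{i<m:\ x\in B_i\}|>\frac m2$ for every $x\in A$.
\end{definition}

The next lemma is a form of the duality of J. L. Kelley \cite{Kelley}.

\begin{lemma}
\label{Kelley}
For any $\cH\subseteq\cP(X)$ and $A\subseteq X$ exactly one of the following holds:
\begin{itemize}
\item[(i)] $\cH$ covers $A$ by majority;
\item[(ii)] there is a probability $\mu$ on $A$ with $\mu(B)\leq\frac12$ for all $B\in\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
If $(B_i)_{i<m}$ witnesses (i) and $\mu$ is a probability on $A$, then integration gives $\sum_{i<m}\mu(B_i)\geq\frac{m+1}{2}$. Thus, (ii) fails.

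Suppose that (i) fails. Then $A\neq\emptyset$, and we may assume that $\cH\neq\emptyset$. Let $K\subseteq\ell_\infty(A)$ be the convex hull of $\{\chi_{A\cap B}-\frac12:\ B\in\cH\}$ and let $U=\{f\in\ell_\infty(A):\ \inf f>0\}$. If $K$ met the open set $U$, then $U$ would contain a convex combination with rational coefficients, and clearing the denominators we would get (i). Hence, by the Hahn-Banach theorem, there is a nonzero functional $\phi$ with $\sup_K\phi\leq\inf_U\phi$. Since $U$ is a cone, $\inf_U\phi=0$. So $\phi$ is positive and we can assume that $\phi(\chi_A)=1$. Then $\mu(E)=\phi(\chi_{A\cap E})$ satisfies (ii).
\end{proof}

\section{Measure P-ideals}

\begin{definition}
An ideal $\I$ on $X$ is a measure P-ideal if for every diffuse measure $\nu$ on $X$ and every $(A_n)\subseteq\I$ there is a $B\in\I$ with $\nu(A_n\setminus B)=0$ for all $n$.
\end{definition}

Clearly, every P-ideal is a measure P-ideal. The difference is that now $B$ may depend on $\nu$. The following reduction is analogous to the one obtained in \cite{SZ} for the Nikodym property of P-ideals.

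\begin{proposition}
\label{measureP}
A measure P-ideal $\I$ is Grothendieck if and only if there is no $\I$-vanishing sequence of finitely supported probabilities.
\end{proposition}

\begin{proof}
By Proposition \ref{vanishing}, it is enough to turn an arbitrary $\I$-vanishing sequence $(\mu_n)$ into a finitely supported one. Take $A_n\in\I$ with $\mu_n(A_n)=1$ and let $\nu_n$ be the diffuse part of $\mu_n$. Applying the definition to $\nu=\sum_n2^{-n}\nu_n$ we get $B\in\I$ with $\nu_n(A_n\setminus B)=0$ for all $n$. Then
$$\nu_n(X)=\nu_n(A_n)\leq\nu_n(B)\leq\mu_n(B),$$
so $\lim_n\nu_n(X)=0$. Consequently, for almost all $n$ there is a finite set $F_n$ with $\mu_n(F_n)\geq\frac12$. The probabilities $E\mapsto\mu_n(E\cap F_n)/\mu_n(F_n)$ are finitely supported and bounded by $2\mu_n$. Thus, they form an $\I$-vanishing sequence.
\end{proof}

\section{Ideals sensitive to the size of the continuum}

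Throughout this section $n\in\omega$ is fixed. We write $C=\{0,1\}^\omega$ and $L=C^{n+1}$. Elements of $C$ will be called codes and elements of $L$ will be called labels. For a code $z$, by $z|k$ we denote its first $k$ digits. For labels the restriction is taken coordinatewise.

Let us describe the idea. The underlying set of $\K_n$ is divided into columns. Each of its points forbids a sparse set of labels, so that a diffuse measure can forbid only a set of the kind appearing in Theorem \ref{Kur}. If $\cc>\aleph_n$, then some label remains available, and we use it to glue countably many generators of $\K_n$ into one. The new generators have to be glued again, and there is no end to this process. To keep the ideal $\Fs$ we allow ill-founded gluings as well. The main point of the case $\cc\leq\aleph_n$ is that these can be neutralized with the help of a well-ordering.

\subsection{Codes and walks}

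Let $C^{\leq m}$ be the topological sum of the spaces $C^p$ for $0\leq p\leq m$, that is, the space of lists of at most $m$ codes. The space
$$L\times\prod_{d\in\omega}C^{\leq2^d}$$
is compact, metrizable, zero-dimensional and has no isolated points. Fix a homeomorphism of $C$ onto it. In this way every code $z$ gets a label $\lab(z)$ and a sequence of lists. Let $z[d]$ be the set of terms of the $d$-th list. Then $|z[d]|\leq2^d$. Conversely, any label and any sequence of sets of codes obeying this bound are realized by some code.

\begin{definition}
A step is a triple $(z,d,y)$ with $y\in z[d]$. The number $d$ is its level. A walk from $z$ is a finite or infinite sequence of steps
$$(z_0,d_0,z_1),\ (z_1,d_1,z_2),\ \ldots$$
with $z_0=z$ and $d_0<d_1<\ldots$. A finite walk whose last step has level $j$ is called a $j$-walk. By $D_d(z)$ we denote the set consisting of $z$ and of the end points of all $j$-walks from $z$ with $j<d$.
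\end{definition}

For each $j$ there are finitely many $j$-walks from $z$. We have $D_0(z)=\{z\}$ and
\begin{equation}
\label{recursion}
D_{d+1}(z)=D_d(z)\cup\bigcup_{y\in D_d(z)}y[d].
\end{equation}
Hence, $|D_d(z)|\leq w(d)$, where $w(d)=\prod_{p<d}(1+2^p)$. Define
$$\|z\|=\sum_{d\in\omega}2^{-d}|D_{d+1}(z)|\qquad\text{and}\qquad P=\{z\in C:\ \|z\|<\infty\}.$$

\begin{remark}
\label{continuity}
The length of the $d$-th list is a locally constant function of the code, and the terms of this list vary continuously. By induction on $j$, every code has a neighborhood $V$ such that the walks from $x\in V$ with all levels at most $j$ are enumerated (possibly with repetitions) by finitely many expressions
$$(f_0(x),d_0,f_1(x)),\ldots,(f_p(x),d_p,f_{p+1}(x)),$$
in which the levels do not depend on $x$ and the functions $f_q:V\to C$ are continuous. In particular, each function $z\mapsto|D_d(z)|$ is lower semicontinuous. Thus, the sets $\{z:\ \|z\|\leq r\}$ are closed and $P$ is $\sigma$-compact.
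\end{remark}

Fix a code $e$ with $e[d]=\emptyset$ for all $d$. For $\ell\in L$ let $s_\ell$ be the code with label $\ell$ all of whose lists are equal to the one-term list $(e)$. Then $s_\ell\in P$ and $s_\ell$ depends continuously on $\ell$. The only $j$-walk from $s_\ell$ consists of the step $(s_\ell,j,e)$.

\begin{lemma}
\label{glue}
For every $(a_m)\subseteq P$ and every $\ell\in L$ there are $b\in P$ and $d_0<d_1<\ldots$ such that $\lab(b)=\ell$ and $b[d_m]=D_{d_m+1}(a_m)$ for all $m$.
\end{lemma}

\begin{proof}
Choose an increasing sequence $(d_m)$ with
$$\sum_{d\geq d_m}2^{-d}|D_{d+1}(a_m)|\leq2^{-m}.$$
In particular, $|D_{d_m+1}(a_m)|\leq2^{d_m}$. So there is a code $b$ with label $\ell$ such that $b[d_m]=D_{d_m+1}(a_m)$ for all $m$ and $b[d]=\emptyset$ for the remaining $d$. From \eqref{recursion} we get by induction on $d$ that
$$D_{d}(b)\subseteq\{b\}\cup\bigcup\{D_{d}(a_m):\ d_m<d\}.$$
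Therefore, $\|b\|\leq\sum_d2^{-d}+\sum_m2^{-m}=4$ and $b\in P$.
\end{proof}

\subsection{The ideal}

Put $h(d)=(d+1)w(d)$. Let $T$ be the set of all triples $(j,k,R)$ such that:
\begin{itemize}
\item $j,k\in\omega$ and $2^k\geq2(n+1)h(j)$;
\item $R=(R_{d,\sigma,i})$ is a system of subsets of $(\{0,1\}^k)^{n+1}$, indexed by $d\leq j$, $\sigma\in\{0,1\}^k$ and $i\leq n$;
\item each $R_{d,\sigma,i}$ has at most $h(d)$ points on every $i$-line.
\end{itemize}
Only finitely many elements of $T$ share the same $k$, so $T$ is countable. The $j$-th column $T_j$ is the set of elements of $T$ with first coordinate $j$.

For $\ell\in L$, $d\in\omega$, $y\in C$ and $i\leq n$ define
$$E_i(\ell,d,y)=\left\{(j,k,R)\in T:\ j\geq d\text{ and }\ell|k\in R_{d,y|k,i}\right\}$$
and $E(\ell,d,y)=\bigcup_{i\leq n}E_i(\ell,d,y)$. We say that $t\in T$ blocks a step $(z,d,y)$ if $t\in E(\lab(z),d,y)$.

\begin{definition}
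For a code $z$ let
$$N_z=\bigcup_{j\in\omega}\left\{t\in T_j:\ \text{some $j$-walk from $z$ has no step blocked by $t$}\right\}.$$
The family $\K_n$ consists of all subsets of $T$ which can be covered by finitely many columns and finitely many sets $N_z$ with $z\in P$.
\end{definition}

Observe that
\begin{equation}
\label{star}
T_j\setminus N_{s_\ell}=T_j\cap E(\ell,j,e).
\end{equation}

\begin{definition}
A set $S\subseteq L\times\omega\times C$ is thin if for all $d\in\omega$ and $y\in C$ the section $\{\ell:\ (\ell,d,y)\in S\}$ can be written as $\bigcup_{i\leq n}S_{d,y,i}$, where each $S_{d,y,i}$ has at most $h(d)$ points on every $i$-line. A walk meets $S$ if it has a step $(z,d,y)$ with $(\lab(z),d,y)\in S$.
\end{definition}

\begin{lemma}
\label{thin}
Let $S$ be thin, $F\subseteq C$ be finite and $j\in\omega$. If all $j$-walks from elements of $F$ meet $S$, then $T_j\not\subseteq\bigcup_{z\in F}N_z$.
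\end{lemma}

\begin{proof}
Only finitely many walks are involved and subsets of thin sets are thin, so we can assume that $S$ is finite. Let $Z$ be the finite set of all codes which occur in $S$, either as a third coordinate or as a coordinate of a label. Take $k$ such that $2^k\geq2(n+1)h(j)$ and $x\mapsto x|k$ is injective on $Z$. For $d\leq j$, $y\in Z$ and $i\leq n$ put
$$R_{d,y|k,i}=\{\ell|k:\ \ell\in S_{d,y,i}\},$$
and let all other sets $R_{d,\sigma,i}$ be empty. Two labels occurring in $S$ lie on a common $i$-line if and only if their restrictions do. Hence, $t=(j,k,R)\in T_j$. This point blocks a step of each $j$-walk meeting $S$. Thus, $t\notin N_z$ for all $z\in F$.
\end{proof}

\begin{proposition}
\label{Kn}
$\K_n$ is a $\Fs$ ideal on $T$ and there is no $\K_n$-vanishing sequence of finitely supported probabilities.
\end{proposition}

\begin{proof}
All finite subsets of $T$ are in $\K_n$, since the columns cover $T$. To see that $T\notin\K_n$, fix a finite $F\subseteq P$ and $j\geq|F|$. The set
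$$S=\left\{(\lab(x),j,y):\ x\in\bigcup_{z\in F}D_j(z),\ y\in C\right\}$$
is thin, because $|F|w(j)\leq h(j)$. Every $j$-walk from an element of $F$ meets $S$ at its last step. By Lemma \ref{thin}, $\bigcup_{z\in F}N_z$ contains no column $T_j$ with $j\geq|F|$. So $\K_n$ is an ideal.

Whether $(j,k,R)$ blocks a step of a given level depends only on the first $k$ digits of a label and of a code. By Remark \ref{continuity}, the map $z\mapsto N_z$ is continuous. Hence, $\mathcal{G}=\{T_j:\ j\in\omega\}\cup\{N_z:\ z\in P\}$ is $\sigma$-compact. The ideal $\K_n$ is the union over $m$ of the images of $\cP(T)\times\mathcal{G}^m$ under the continuous maps $(A,G_1,\ldots,G_m)\mapsto A\cap(G_1\cup\ldots\cup G_m)$. Thus, it is $\Fs$.

Finally, let $\lambda$ be the usual product probability on $L$. If $t=(j,k,R)\in T$, then each $R_{j,e|k,i}$ has at most $h(j)2^{kn}$ elements. By \eqref{star},
$$\lambda(\{\ell:\ t\notin N_{s_\ell}\})\leq(n+1)h(j)2^{-k}\leq\tfrac12.$$
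So $\int\mu(N_{s_\ell})\,d\lambda(\ell)\geq\frac12$ for every finitely supported probability $\mu$ on $T$. Along a $\K_n$-vanishing sequence of such probabilities these integrals would tend to zero by the dominated convergence theorem, which is impossible.
\end{proof}

\subsection{Large continuum}

\begin{proposition}
\label{large}
If $\cc>\aleph_n$, then $\K_n$ is a measure P-ideal.
\end{proposition}

\begin{proof}
Fix a diffuse measure $\nu$ on $T$ and a sequence $(a_m)\subseteq P$. It suffices to find $B\in\K_n$ such that $\nu(T_j\setminus B)=0$ and $\nu(N_{a_m}\setminus B)=0$ for all $j$ and $m$.

Consider the countable set $Y=\{e\}\cup\bigcup_{m,d}D_d(a_m)$. For $i\leq n$ let
$$L_i=\left\{\ell\in L:\ (\exists d\in\omega)(\exists y\in Y)\ \nu(E_i(\ell,d,y))>0\right\}.$$
We claim that $L_i$ has countable intersection with every $i$-line. Fix $d$ and $y$, and let $\ell_1,\ldots,\ell_r$ be distinct labels on one $i$-line. For all sufficiently large $k$ the restrictions $\ell_1|k,\ldots,\ell_r|k$ are distinct points of one $i$-line. Hence, all but finitely many elements of $T$ belong to at most $h(d)$ of the sets $E_i(\ell_p,d,y)$. Since $\nu$ is diffuse,
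$$\sum_{p=1}^r\nu(E_i(\ell_p,d,y))\leq h(d)\nu(T).$$
This bound does not depend on $r$, so $\nu(E_i(\ell,d,y))>0$ for only countably many $\ell$ on the line. There are countably many pairs $(d,y)\in\omega\times Y$, and the claim follows.

By Theorem \ref{Kur}, there is an $\ell\in L\setminus\bigcup_{i\leq n}L_i$. Then
\begin{equation}
\label{null}
\nu(E(\ell,d,y))=0\quad\text{for all }d\in\omega\text{ and }y\in Y.
\end{equation}
Let $b$ and $(d_m)$ be given by Lemma \ref{glue} and put $B=N_{s_\ell}\cup N_b\in\K_n$. By \eqref{star} and \eqref{null}, $\nu(T_j\setminus B)=0$ for all $j$. As each $b[d_m]$ is a finite subset of $Y$, it remains to check that
$$N_{a_m}\subseteq N_b\cup\bigcup_{j\leq d_m}T_j\cup\bigcup_{y\in b[d_m]}E(\ell,d_m,y).$$

Let $t\in N_{a_m}\cap T_j$, where $j>d_m$, and assume that $t\notin E(\ell,d_m,y)$ for all $y\in b[d_m]$. Take a $j$-walk from $a_m$ with no step blocked by $t$. Let $y$ be the starting point of its first step of level greater than $d_m$. Then $y\in D_{d_m+1}(a_m)=b[d_m]$. Remove all steps of level at most $d_m$ and put the step $(b,d_m,y)$ in front. The result is a $j$-walk from $b$ with no step blocked by $t$. Thus, $t\in N_b$.
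\end{proof}

\subsection{Small continuum}

In the next proof we have to guess the starting point of a step from its level and its end point. We do it by choosing the least consistent hypothesis with respect to a well-ordering, a strategy known from the work of C. S. Hardin and A. D. Taylor \cite{HT}.

\begin{proposition}
\label{small}
If $\cc\leq\aleph_n$, then there are ultrafilters $\cU_j$ on $T$ with $T_j\in\cU_j$, for $j\in\omega$, such that each member of $\K_n$ belongs to only finitely many of them.
\end{proposition}

\begin{proof}
Write $L=L_0\cup\ldots\cup L_n$ as in Theorem \ref{Kur}. Enumerate the intersection of $L_i$ with each $i$-line and let $L_{i,d}$ consist of the first $d$ points of each of these enumerations. Then $L_{i,d}$ has at most $d$ points on every $i$-line, and each label belongs to $\bigcup_{i\leq n}L_{i,d}$ for almost all $d$.

Fix a well-ordering $\preceq$ of $C$. For $d\in\omega$ and $y\in C$ let $g(d,y)$ be the $\preceq$-least code $x$ with $y\in D_{d+1}(x)$. It is well defined, as $y\in D_{d+1}(y)$. Put
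$$S=\left\{(\ell,d,y):\ \ell\in\bigcup_{i\leq n}L_{i,d}\ \text{ or }\ \ell\in\lab[D_d(g(d,y))]\right\}.$$
This set is thin, since $d+w(d)\leq h(d)$.

First we show that every infinite walk $(z_m,d_m,z_{m+1})_{m\in\omega}$ meets $S$. Let $x_m=g(d_m,z_{m+1})$. Then
\begin{equation}
\label{guess}
z_{m+1}\in D_{d_m+1}(x_m)\subseteq D_{d_{m+1}}(x_m).
\end{equation}
By \eqref{recursion}, $z_{m+2}\in D_{d_{m+1}+1}(x_m)$, and so $x_{m+1}\preceq x_m$. Since $\preceq$ is a well-ordering, $x_{m+1}=x_m$ for some $m$. For this $m$, \eqref{guess} says that
$$z_{m+1}\in D_{d_{m+1}}(g(d_{m+1},z_{m+2})).$$
Hence, $(\lab(z_{m+1}),d_{m+1},z_{m+2})\in S$.

Now fix a code $z$ and consider the tree of all finite walks from $z$ which do not meet $S$, ordered by extension. We have just seen that it has no infinite branch. It is also finitely branching. Indeed, a walk ending in $y$ can be prolonged within the tree only by a step $(y,d,y')$ with $\lab(y)\notin\bigcup_{i\leq n}L_{i,d}$. This leaves finitely many $d$, and each $y[d]$ is finite. By K\"onig's lemma the tree is finite. Thus, there is a $j(z)\in\omega$ such that for $j\geq j(z)$ all $j$-walks from $z$ meet $S$.

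By Lemma \ref{thin}, for each $j$ the family
$$\{T_j\}\cup\{T_j\setminus N_z:\ z\in P,\ j(z)\leq j\}$$
has the finite intersection property. Extend it to an ultrafilter $\cU_j$. Each column belongs to exactly one of these ultrafilters, and $N_z\notin\cU_j$ whenever $z\in P$ and $j\geq j(z)$. If a finite union belongs to an ultrafilter, then so does one of its terms. Therefore, each member of $\K_n$ belongs to only finitely many $\cU_j$.
\end{proof}

\section{Main results}

\begin{theorem}
\label{char}
For every ideal $\I$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Grothendieck;
\item[(b)] there is no $\I$-vanishing sequence;
\item[(c)] for every sequence $(\mu_n)$ of $\I$-probabilities there is a $B\in\I$ with $\limsup_n\mu_n(B)>\frac12$;
\item[(d)] whenever $\I=\bigcup_n\cH_n$ and $\cH_0\subseteq\cH_1\subseteq\ldots$, there is an $n$ such that $\cH_n$ covers each member of $\I$ by majority.
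\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Longleftrightarrow$(b): See Proposition \ref{vanishing}.

(b)$\implies$(c): See Lemma \ref{half}.

(c)$\implies$(d): Suppose that for each $n$ some $A_n\in\I$ is not covered by majority by $\cH_n$. Lemma \ref{Kelley} gives a probability $\mu_n$ on $A_n$ with $\mu_n(B)\leq\frac12$ for all $B\in\cH_n$. Every $B\in\I$ is in almost all $\cH_n$, so (c) fails.

(d)$\implies$(b): Suppose that $(\mu_n)$ is $\I$-vanishing and $\mu_n$ is a probability on $A_n\in\I$. The families
$$\cH_n=\left\{B\in\I:\ (\forall m\geq n)\ \mu_m(B)\leq\tfrac12\right\}$$
increase and their union is $\I$. By Lemma \ref{Kelley}, $\cH_n$ does not cover $A_n$ by majority. So (d) fails.
\end{proof}

\begin{theorem}
\label{charP}
Let $\I$ be a P-ideal or, more generally, a measure P-ideal. Then $\I$ is Grothendieck if and only if $\I\not\leq_K\I_d$.
\end{theorem}

\begin{proof}
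Combine Proposition \ref{measureP} with Theorem \ref{MS}.
\end{proof}

For analytic P-ideals the criterion involves finite sets only.

\begin{theorem}
\label{charExh}
Let $\I=\Exh(\varphi)$ be an ideal on $X$, where $\varphi$ is a lower semicontinuous submeasure. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Grothendieck;
\item[(b)] for each $\varepsilon>0$ there is a finite $G\subseteq X$ such that $\{B:\ \varphi(B)<\varepsilon\}$ covers every finite subset of $X\setminus G$ by majority.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $X=\omega$.

(a)$\implies$(b): If (b) fails for $\varepsilon$, then by Lemma \ref{Kelley} for each $n$ there is a probability $\mu_n$ on a finite subset of $\omega\setminus n$ such that $\mu_n(B)\leq\frac12$ whenever $\varphi(B)<\varepsilon$. For each $A\in\I$ and almost all $n$ we have $\varphi(A\setminus n)<\varepsilon$, and then $\mu_n(A)=\mu_n(A\setminus n)\leq\frac12$. By Theorem \ref{char}, $\I$ is not Grothendieck.

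(b)$\implies$(a): Suppose that $\I$ is not Grothendieck. It is a P-ideal, so Proposition \ref{measureP} gives an $\I$-vanishing sequence $(\mu_n)$ of finitely supported probabilities. Let $G_k$ witness (b) for $\varepsilon=2^{-k}$ and choose $n_0<n_1<\ldots$ with $\mu_{n_k}(G_k)\leq\frac12$. Apply Lemma \ref{Kelley} to the normalized restriction of $\mu_{n_k}$ to $\omega\setminus G_k$. We get a set $B_k$, which can be taken finite, with $\varphi(B_k)<2^{-k}$ and $\mu_{n_k}(B_k)>\frac14$. By countable subadditivity, $B=\bigcup_kB_k\in\Exh(\varphi)$. However, $\mu_{n_k}(B)>\frac14$ for all $k$, a contradiction.
\end{proof}

There are $\Fs$ P-ideals which are not Kat\v{e}tov below $\I_d$ (see \cite{FT} and \cite{MS}). By Theorem \ref{charP}, all of them are Grothendieck. For completeness, we verify one example of this type, based on the covering submeasures of K. Mazur \cite{Mazur}.

\begin{example}
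Let $X_k$ be the set of all subsets of $\{0,\ldots,2^{k+1}-1\}$ of size $2^k+1$, and let $X=\bigcup_kX_k$. For $i<2^{k+1}$ put $B_{k,i}=\{t\in X_k:\ i\in t\}$. Let $c_k(A)$ be the least number of sets $B_{k,i}$ needed to cover $A\cap X_k$, and define $\varphi(A)=\sum_k2^{-k}c_k(A)$. Since $c_k(X_k)\geq2^k$, we have $\varphi(X)=\infty$. So $\Exh(\varphi)=\{A:\ \varphi(A)<\infty\}$ is a $\Fs$ P-ideal.

For $m\leq l$ the sets
$$\bigcup_{m\leq k\leq l}B_{k,\,i\bmod2^{k+1}}\qquad(i<2^{l+1})$$
cover $X_m\cup\ldots\cup X_l$ by majority, and each of them has submeasure less than $2^{1-m}$. By Theorem \ref{charExh}, $\Exh(\varphi)$ is Grothendieck.
\end{example}

\begin{theorem}
\label{main}
For every $n\in\omega$, the $\Fs$ ideal $\K_n$ is Grothendieck if and only if $\cc>\aleph_n$. In particular, $\K_1$ is Grothendieck if and only if CH fails.
\end{theorem}

\begin{proof}
If $\cc>\aleph_n$, then $\K_n$ is Grothendieck by Propositions \ref{measureP}, \ref{Kn} and \ref{large}. If $\cc\leq\aleph_n$, then the two-valued measures given by the ultrafilters from Proposition \ref{small} form a $\K_n$-vanishing sequence. By Proposition \ref{vanishing}, $\K_n$ is not Grothendieck.
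\end{proof}

Thus, the quantifier over subfamilies of $\I$ in Theorem \ref{char}(d) cannot be replaced with any number of quantifiers over reals.

\begin{corollary}
\label{projective}
If ZFC is consistent, then no formula of second order arithmetic defines, provably in ZFC, the set of Borel codes of $\Fs$ Grothendieck ideals.
\end{corollary}

\begin{proof}
Start with a model in which CH fails and collapse $\cc$ to $\aleph_1$ with countable conditions. No reals are added, so neither the ideal $\K_1$ nor the truth of any formula of second order arithmetic changes. By Theorem \ref{main}, $\K_1$ is Grothendieck in the ground model, but not in the extension.
\end{proof}

In particular, ZFC does not prove any analogue of Theorem \ref{charP} for all $\Fs$ ideals in which $\I_d$ is replaced with another explicitly given Borel ideal.

\section{Open problems}

Corollary \ref{projective} does not exclude a simple description of Grothendieck ideals in some particular model.

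\begin{problem}
Is it consistent that the set of Borel codes of $\Fs$ Grothendieck ideals is projective?
\end{problem}

Our construction uses labels of a fixed finite length, so it detects only the cardinals $\aleph_n$.

\begin{problem}
For which infinite ordinals $\alpha<\omega_1$ is there a Borel ideal which, in every ccc forcing extension, is Grothendieck if and only if $\cc>\aleph_\alpha$?
\end{problem}

\section{Applications}

\subsection{The Nikodym property}

An ideal $\I$ has the Nikodym property if every sequence $(\phi_m)$ of bounded finitely additive real functions on $\I$ which is bounded at each $A\in\I$ is uniformly bounded. By \cite[Theorem E]{SZ}, Grothendieck ideals have this property.

Proposition \ref{vanishing} gives a short proof of this fact. Let $(\phi_m)$ be a counterexample and let $|\phi_m|$ denote the variation of $\phi_m$. The Nikodym boundedness theorem for $\cP(A)$ (see \cite[Chapter VII]{Diestel}) shows that $\sup_m|\phi_m|(A)<\infty$ for each $A\in\I$. Choose $m_k$ and $A_k\in\I$ with $|\phi_{m_k}|(A_k)>k$. Then the normalized restrictions of $|\phi_{m_k}|$ to $A_k$ form an $\I$-vanishing sequence.

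\begin{corollary}
The ideal $\K_n$ has the Nikodym property if and only if $\cc>\aleph_n$.
\end{corollary}

\begin{proof}
If $\cc>\aleph_n$, use Theorem \ref{main} and the above fact. Otherwise, take the ultrafilters from Proposition \ref{small} and let $\phi_j(A)=j$ for $A\in\K_n\cap\cU_j$ and $\phi_j(A)=0$ for $A\in\K_n\setminus\cU_j$. At each $A\in\K_n$ this sequence is eventually zero, while $\phi_j(T_j)=j$.
\end{proof}

\subsection{Convergent sequences}

Convergent sequences in the Stone spaces of the algebras $\I\cup\I^\star$ were studied in \cite[Section 4]{MS}. Their existence turns out to be undecidable already for a $\Fs$ ideal.

\begin{corollary}
The Stone space of $\K_n\cup\K_n^\star$ contains an injective convergent sequence if and only if $\cc\leq\aleph_n$.
\end{corollary}

\begin{proof}
If $\cc\leq\aleph_n$, then the traces on $\K_n\cup\K_n^\star$ of the ultrafilters from Proposition \ref{small} are distinct and converge to the point $\K_n^\star$.

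Conversely, if an injective sequence $(x_m)$ converges to $x$ in a compact space $K$, then the sequence $(\delta_{x_m}-\delta_x)$ in $C(K)^*$ is weak$^*$ null, but not weakly null. For our Stone space $C(K)$ is isomorphic to $c_{0,\K_n}\oplus\mathbb{R}$. So $\K_n$ is not Grothendieck, and Theorem \ref{main} gives $\cc\leq\aleph_n$.
\end{proof}

\end{document}
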